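\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\CP{\mathbb{C}P}\def\HP{\mathbb{H}P}\def\OP{\mathbb{O}P}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fd{\mathfrak d}
\def\fe{\mathfrak e}\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fz{\mathfrak z}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\ri{\mathrm{i}}
\def\II{\operatorname{II}}\def\tr{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{egg}{Example}

\begin{document}
\title{Austere Submanifolds in Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the normal bundle of a submanifold of an irreducible compact symmetric space is special Lagrangian, for every invariant K\"ahler potential. For Stenzel's metrics we classify the surfaces with this property in all spaces of rank one. For the canonical potential, which in rank one gives the same condition as Stenzel's, we prove that such a submanifold is totally geodesic if its dimension is at most the rank. This bound is sharp in every rank.
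\end{abstract}
\maketitle

\section{Introduction}
Normal bundles are one of the oldest sources of special Lagrangian submanifolds. Harvey and Lawson \cite{HL} proved that the normal bundle of $M\subset\R^n$ is special Lagrangian in $\C^n$ exactly when every shape operator of $M$ has spectrum symmetric about zero, and they called such submanifolds austere.

Stenzel's Ricci-flat metrics \cite{St} allow the same question to be asked in every compact symmetric space of rank one. For spheres, Karigiannis and Min-Oo \cite{KM} found the Euclidean condition again. Ionel and Ivey \cite[Theorems 4 and 7]{II} found the condition for $\CP^m$, and deduced that an austere surface there is holomorphic or totally geodesic. Ivey \cite{Iv} raised the question for all spaces of rank one. He also showed that a hypersurface of $\CP^m$ is austere exactly when its Hopf lift is, and considered this unlikely to persist in higher codimension. In higher rank, invariant Ricci-flat metrics are constructed in \cite{BG,Bi,BD}, and Koike \cite{Ko} constructs special Lagrangians invariant under symmetric subgroups. We know of no earlier criterion for normal bundles in these spaces.

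In this paper $X=G/K$ is any simply connected irreducible symmetric space of compact type, of dimension $n$ and rank $r$. Its tangent bundle is diffeomorphic to $G^\C/K^\C$, which has an invariant holomorphic volume form $\Theta$. Each invariant convex {\em potential} $\varphi$ gives a K\"ahler form $\Omega$. A submanifold is {\em special Lagrangian} if it is Lagrangian and $\Theta$ has constant phase on it; as usual in almost Calabi--Yau geometry, we use this term whether or not $\Omega$ is Ricci-flat. We call $M\subset X$ {\em $\varphi$-austere} if its normal bundle, embedded as in \S\ref{lagsect}, is special Lagrangian. We say simply {\em austere} for the {\em canonical potential} $\varphi(v)=|v|^2/2$, which gives the K\"ahler structure of \cite{GS,LS}. In rank one the condition turns out not to depend on $\varphi$, so this agrees with the definition in \cite{II}.

The paper is organized as follows.
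\begin{itemize}
\item In section \ref{lagsect} we embed the normal bundle as a Lagrangian submanifold (Prop.~\ref{lag}).
\item In section \ref{ausect} we find the austerity condition for every $X$ and $\varphi$, Ricci-flat or not (Theorem \ref{criterion}). This answers Ivey's question, and shows that his Hopf lift theorem holds in every codimension, also for $\HP^m$ (Corollary \ref{rankone}).
\item In section \ref{ranksect} we prove the main result: {\em an austere submanifold of dimension at most $r$ is totally geodesic} (Theorem \ref{rankthm}). For every $r$ this fails in dimension $r+1$ in a suitable Grassmannian (Example \ref{sharp}).
\item In section \ref{surfsect} we classify austere surfaces in every $X$ (Theorem \ref{surfthm}). This includes the Stenzel metrics over $\HP^m$ and $\OP^2$.
\end{itemize}
The canonical potential is not Ricci-flat, and in higher rank the choice of potential matters. Theorem \ref{rankthm} cannot be extended to all potentials: it is false for the hyperk\"ahler potential of a Hermitian symmetric space of rank at least two (Example \ref{hermitian}). For Ricci-flat potentials in higher rank we obtain the criterion, but no classification.

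We first fix some notation; see \cite{He} for the standard facts, including the table of root multiplicities.
\begin{enumerate}
\item Write $\mathfrak g=\fk\oplus\fp$. For $v\in\fp$ let $R_v=-(\operatorname{ad}v)^2|_\fp\ge0$ be the Jacobi operator. Its kernel $\fz(v)$ is the centralizer of $v$ in $\fp$.
\item Fix a maximal abelian subspace $\fa\subset\fp$, with orthogonal projection $\pi:\fp\to\fa$ and Weyl group $W$. Roots are identified with vectors in $\fa$. We have $\fp=\fa\oplus\sum_{\a>0}\fp_\a$, where $R_H=\a(H)^2$ on $\fp_\a$ for $H\in\fa$. Put $m_\a=\dim\fp_\a$, and let $v_\a$ be the $\fp_\a$-component of $v$. The roots not orthogonal to a given nonzero vector span $\fa$, since their span is $W$-invariant.
\item For $0\ne e\in\fp_\a$ there is $\xi_e\in\fk$ with $[\xi_e,H]=\a(H)e$ for all $H\in\fa$. Together with the centralizer of $\fa$, these vectors span $\fk$. The group $\exp(t\xi_e)$ fixes $\ker\a$ and rotates the plane spanned by $\a$ and $e$. A half-turn induces the reflection $s_\a$.
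\item At a point of a $k$-dimensional submanifold $M$ we regard the tangent and normal spaces $T,N$ as subspaces of $\fp$. We write $A_\nu=\ip{\II}{\nu}$, both as a form and as an operator on $T$. For an operator $B$ on $\fp$, $B_T$ denotes its compression to $T$.
\end{enumerate}

\section{Normal Bundles as Lagrangian Submanifolds}\label{lagsect}
\subsection{The Differential}
The polar decomposition gives a diffeomorphism
$$\Phi:TX=G\times_K\fp\to G^\C/K^\C,\qquad [g,v]\mapsto g\exp(\ri v)K^\C.$$
Identify the tangent space at $\Phi[1,v]$ with $\fp^\C$ by translating by $\exp(-\ri v)$. Then $\Theta$ is the determinant. Differentiating $\exp(tx)\exp\ri(v+ty)$ shows that the vector with horizontal part $x$ and vertical part $y$ is sent to
\begin{equation}\label{dPhi}
Cx+\ri Sy,\qquad C=\cosh\sqrt{R_v},\quad S=\frac{\sinh\sqrt{R_v}}{\sqrt{R_v}}.
\end{equation}

\subsection{The K\"ahler Form}
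A {\em potential} is a smooth $K$-invariant function $\varphi$ on $\fp$ whose Hessian $\varphi''$ is positive definite and whose gradient is a diffeomorphism of $\fp$. Put $\nu=\nabla\varphi(v)$. By invariance $\nu\in\fz(v)$, and for regular $v\in\fa$ the Hessian acts on $\fp_\a$ by $\a(\nu)/\a(v)$. Hence $\varphi''(v)$ commutes with $R_v$.

Define $\rho$ by $\rho(\Phi[g,v])=\varphi(v)$, and let $\Omega=2\ri\partial\bar\partial\rho=-d(d\rho\circ J)$. By \eqref{dPhi}, $d\rho(x+\ri y)=\ip{\nu}{y}$, and so $(d\rho\circ J)(Cx+\ri Sy)=\ip{\nu}{x}$. Thus $\Phi^*\Omega$ is the pullback of the canonical symplectic form of $TX\cong T^*X$ under the Legendre map $\mathcal L[g,v]=[g,\nabla\varphi(v)]$. The associated Hermitian form on $\fp^\C$ has matrix
\begin{equation}\label{metric}
E=\varphi''C^{-1}S^{-1}>0.
\end{equation}
So $\Omega$ is K\"ahler, as is known from \cite{AL}, and it is Ricci-flat when $\det E$ is constant. Since conormal bundles are Lagrangian for the canonical form, we have:

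\begin{prop}\label{lag} For every $M\subset X$, the submanifold $L_M=\Phi(\mathcal L^{-1}(NM))$ is Lagrangian for $\Omega$.
\end{prop}

By definition, $M$ is $\varphi$-austere if $L_M$ is special Lagrangian. If $\varphi$ is a function of $|v|$, as it always is in rank one, then $L_M=\Phi(NM)$.

\section{The Austerity Condition}\label{ausect}
The tangent vectors to $NM$ at $\nu=\nabla\varphi(v)$ have horizontal part $x\in T$ and vertical part $\eta-A_\nu x$, with $\eta\in N$. By \eqref{dPhi} their images are $Cx+\ri S(\varphi'')^{-1}(\eta-A_\nu x)$. Applying the positive real operator $\varphi''S^{-1}$ turns these into
$$Q(\nu)x+\ri(\eta-A_\nu x),\qquad Q(\nu):=\varphi''(v)\sqrt{R_v}\coth\sqrt{R_v}.$$
This map is block triangular on $T\oplus N$, with determinant $\ri^{n-k}\det(Q(\nu)_T-\ri A_\nu)$. At $\nu=0$ the phase is $\ri^{n-k}$. We have proved:

\begin{thm}\label{criterion} A submanifold $M\subset X$ is $\varphi$-austere if and only if $\det(Q(\nu)_T-\ri A_\nu)$ is real for every normal vector $\nu$. In particular, $M$ is austere if and only if
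\begin{equation}\label{cond}
\det\Bigl(\bigl(\sqrt{R_\nu}\coth t\sqrt{R_\nu}\bigr)_T-\ri A_\nu\Bigr)\in\R
\end{equation}
for every normal vector $\nu$ and every $t>0$.
\end{thm}

Totally geodesic submanifolds are therefore austere. Multiplying the matrix in \eqref{cond} by $t$ gives $I-\ri tA_\nu+\frac13t^2(R_\nu)_T+O(t^4)$. Expanding the logarithm of its determinant shows that an austere submanifold satisfies
\begin{equation}\label{low}
\tr A_\nu=0,\qquad \tr A_\nu^3+\tr\bigl(A_\nu(R_\nu)_T\bigr)=0.
\end{equation}

In rank one, scale $X$ so that its least sectional curvature is $1$. For a unit vector $\nu$ we then have $R_\nu=I+3\Pi_\nu$ on $\nu^\perp$, where $\Pi_\nu$ is an orthogonal projection of rank $0,1,3,7$ for $S^m,\CP^m,\HP^m,\OP^2$ respectively.

\begin{cor}\label{rankone} If $r=1$ then for every potential, including Stenzel's, $M$ is $\varphi$-austere if and only if
$$\det\bigl(I+\tau^2(\Pi_\nu)_T-\ri\tau A_\nu\bigr)\in\R$$
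for all unit normals $\nu$ and all $\tau\in\R$. In $\CP^m$ and $\HP^m$ this holds if and only if the Hopf lift of $M$ is austere in the sphere.
\end{cor}
\begin{proof} If $\varphi=f(|v|)$, then $Q(f'(t)\nu)=f'(t)\sqrt{R_\nu}\coth t\sqrt{R_\nu}$ on $\nu^\perp$, so the condition is \eqref{cond}. Now use $2\coth2t=\coth t+\tanh t$ and put $\tau=\tanh t$.

Let $J_a$ be the complex structures defining the Hopf fibration. In the vertical and horizontal splitting, the lift has shape operator $\widehat A=\left(\begin{smallmatrix}0&B^*\\B&A_\nu\end{smallmatrix}\right)$, where the columns of $B$ are the tangential parts of $-J_a\nu$. Since $BB^*=(\Pi_\nu)_T$, the displayed determinant equals $\det(I-\ri\tau\widehat A)$.
\end{proof}

For $\CP^m$, $\Pi_\nu$ is the projection onto $J\nu$, and we recover \cite[Theorem 4]{II}.

\begin{egg}\label{sharp} Let $X$ be the Grassmannian of oriented $r$-planes in $\R^m$, with $r\ge2$ and $m>2r$. The planes in $\R^{r+1}$ form an $r$-dimensional component $L$ of the fixed set of $\sigma=\operatorname{diag}(I_{r+1},-I)$. Let $\xi$ be the Killing field rotating $e_{r+1}$ towards $e_{r+2}$. Near a point of $L$ where $\xi\ne0$, its flow sweeps out a submanifold $M\supset L$ of dimension $r+1$.

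The isometry $\sigma$ preserves $M$, and acts as $-1$ on $N$ at points of $L$. So it commutes with $(\sqrt{R_\nu}\coth t\sqrt{R_\nu})_T$ and anticommutes with $A_\nu$. This gives \eqref{cond} along $L$, hence on $M$. (This is the reflection argument of \cite{IST}.) Let $P\in L$ have unit normal $z\in\R^{r+1}$, and let $x\in P$ be orthogonal to $e_{r+1}$. Then $\II(x\otimes z,\xi)=\ip{z}{e_{r+1}}\,x\otimes e_{r+2}$, so $M$ is not totally geodesic. For $r=1$, the Clifford torus in $S^3$ plays the same role.
\end{egg}

\begin{egg}\label{hermitian} Let $X$ be Hermitian, with roots $\pm e_i\pm e_j$, $\pm2e_i$ and possibly $\pm e_i$. Take $\varphi=\frac14\sum\cosh2v_i$ on $\fa$. Then $\det E=1$ in \eqref{metric}; this is the hyperk\"ahler metric of \cite{BG}. The operator $Q$ is $\cosh2v_i$ on $\R e_i\oplus\fp_{2e_i}$, it is $\frac12(\cosh2v_i+\cosh2v_j)$ on $\fp_{e_i+e_j}\oplus\fp_{e_i-e_j}$, and it is $\cosh^2v_i$ on $\fp_{e_i}$. These are complex subspaces, so $Q$ commutes with the complex structure of $X$. The shape operators of a complex submanifold anticommute with it. Hence every complex submanifold is $\varphi$-austere.
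\end{egg}

\section{Dimension at Most the Rank}\label{ranksect}
In this section we prove:

\begin{thm}\label{rankthm} An austere submanifold of $X$ of dimension $k\le r$ is totally geodesic.
\end{thm}

Curves are covered by \eqref{low}, so we assume $2\le k\le r$. To show that $\II(u,u)=0$, we apply \eqref{cond} to normal vectors whose centralizers are orthogonal to $u$.

\subsection{Centralizers Orthogonal to a Tangent Vector}
For $\nu\in N$, let $P_\mu$ be the projection onto the $\mu$-eigenspace of $\sqrt{R_\nu}$.

\begin{lemma}\label{linear} Suppose that $T\cap\fz(\nu)^\perp=\R u\ne0$. Then $A_\nu(u,u)=0$, and there is $y\in T$ such that
$$\ip{P_0y}{z}=2A_\nu(u,z)\quad(z\in T),\qquad \ip{P_\mu y}{u}=0\quad(\mu>0).$$
\end{lemma}
\begin{proof} The operator in \eqref{cond} is $t^{-1}P_0+B$, where $B=\sum_{\mu>0}\mu\coth(t\mu)P_\mu$. The functions $t^je^{\lambda t}$ are linearly independent. So when the determinant is expanded in powers of $t^{-1}$, each coefficient is real.

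Take a basis $u,z_2,\dots,z_k$ of $T$ with $\ip{P_0z_i}{z_j}=\delta_{ij}$, and put $D=B-\ri A_\nu$. The coefficient of $t^{1-k}$ is $D(u,u)$, so $A_\nu(u,u)=0$. The coefficient of $t^{2-k}$ is $\sum_j\bigl(D(u,u)D(z_j,z_j)-D(u,z_j)^2\bigr)$. Its imaginary part is $B(u,y)$, where
$$y=\sum_j\bigl(2A_\nu(u,z_j)z_j-A_\nu(z_j,z_j)u\bigr).$$
The lemma follows, since the functions $\coth(t\mu)$ are linearly independent.
\end{proof}

For $0\ne u\in\fp$ let
$$F_u=\{g\in K:\ gu\perp\fa,\ \ \fz(gu)\cap\fa=0\}.$$
The second condition says that the roots with $(gu)_\a\ne0$ span $\fa$, or equivalently that $g\mapsto\pi(gu)$ is a submersion at $g$. So $F_u$ is a real-analytic manifold.

We call $u$ {\em exceptional} if, under some identification of $X$ with a classical model, one of the following holds:
\begin{itemize}
\item[(E1)] $X$ is a real Grassmannian, and $u$ is a real matrix of rank one;
\item[(E2)] $X=SU(r+1)/SO(r+1)$, and $u$ is a traceless real symmetric matrix of rank two;
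\item[(E3)] $X=Sp(r)/U(r)$, and $u$ is a complex symmetric matrix of rank one.
\end{itemize}
Up to $K$ there are only finitely many identifications.

\begin{lemma}\label{debt} If $u$ is not exceptional, then $F_u$ has a connected component $F$ such that
\begin{enumerate}
\item[(i)] no $(gu)_\a$ vanishes identically on $F$;
\item[(ii)] the group $\Gamma$ of those $\sigma\in N_K(\fa)$ with $\sigma F=F$ acts irreducibly on $\fa$.
\end{enumerate}
\end{lemma}

We prove this at the end of the section. Fix such $u$ and $F$. A property holds for {\em generic} $g\in F$ if it holds off the zero set of a nonzero analytic function. Part (ii) is used as follows:
\begin{quote}
$(*)$ Let $E(g)$ be a proper subspace of $\fa$, defined for generic $g$ and rational in $g$, with $E(\sigma g)=\sigma E(g)$ for $\sigma\in\Gamma$. Then any given $\lambda\neq 0$ lies outside $E(g)$ for generic $g$.
\end{quote}
Indeed, the vectors lying in $E(g)$ for generic $g$ form a proper $\Gamma$-invariant subspace. When working at a given $g$, we move all our data by $g$ and omit it from the notation.

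\begin{lemma}\label{kernel} Let $U\subset\fp$ be a subspace containing $u$, with $\dim U\le r$. Then $U\cap\fa^\perp=\R u$ at generic $g\in F$.
\end{lemma}
\begin{proof} Suppose that at generic $g$ there is $w\in U\cap\fa^\perp$ with $w\notin\R u$. Then $\fe=\fa\cap U^\perp$ has dimension at least two. By $(*)$, applied to $\pi(U)$, no root vanishes on $\fe$.

The rank of $\pi|_U$ is locally constant, so $w$ extends to a smooth $U$-valued function with $gw(g)\perp\fa$. Let $\nu\in\fe$. Differentiating gives $\ip{w}{[\xi,\nu]}=0$ whenever $\xi$ is tangent to $F$, that is, whenever $\pi[\xi,u]=0$. So there is $H(\nu)\in\fa$ with $\ip{w}{[\xi,\nu]}=\ip{u}{[\xi,H(\nu)]}$ for all $\xi\in\fk$. This says that $\a(\nu)w_\a=\a(H(\nu))u_\a$. As $u_\a\ne0$, there are numbers $c_\a$, not all equal, with
$$w_\a=c_\a u_\a,\qquad \a(H(\nu))=c_\a\a(\nu)\quad(\nu\in\fe).$$

Call two non-orthogonal roots $\a,\b$ {\em unbalanced} if $c_\a\ne c_\b$. Such a pair exists because the root system is irreducible. With $\g=s_\a\b=\b-j\a$ we have $(c_\b-c_\g)\b=j(c_\a-c_\g)\a$ on $\fe$. Hence $c_\a,c_\b,c_\g$ are distinct, and $\a,\b,\g$ are proportional on $\fe$.

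A root not orthogonal to $\a$ is orthogonal to at most one of $\a,\b,\g$. It therefore forms an unbalanced pair with one of them, and so is proportional to $\a$ on $\fe$. Repeating this, all roots are proportional on $\fe$, which contradicts $\dim\fe\ge2$.
\end{proof}

\subsection{Non-exceptional Directions}
\begin{prop}\label{nonexc} If $0\ne u\in T$ is not exceptional, then $\II(u,u)=0$.
\end{prop}
\begin{proof} Suppose that $\zeta=\II(u,u)\ne0$, and work at generic $g\in F$. By Lemma \ref{kernel}, $T\cap\fa^\perp=\R u$. By $(*)$, $\pi(T)$ contains no root and no nonzero sum of two roots. So for a dense set of $\nu\in\fa\cap N$, the numbers $|\a(\nu)|$, $\a>0$, are nonzero and distinct. Lemma \ref{linear} gives $\zeta\perp\fa\cap N$, that is, $\pi\zeta\in\pi(T)$. If $k<r$, this contradicts Lemma \ref{kernel} for $U=T+\R\zeta$.

Now let $k=r$, so that $\fa\cap N=\R\nu$. Put $T_1=T\cap u^\perp$. Lemma \ref{linear} gives $y\in T_1$ and $H=\pi y$ with
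\begin{equation}\label{yH}
H\perp\nu,\qquad\ip{H}{z}=2A_\nu(u,z)\quad(z\in T),\qquad\ip{y_\a}{u_\a}=0.
\end{equation}
The first two relations determine $H$, and hence $y$, rationally in $g$ and $\nu$.

For $\nu'\in N$ near $\nu$, the projection $T\to\fz(\nu')$ has image orthogonal to $\nu'$, so its rank remains $r-1$. Its kernel is thus spanned by a smooth $u(\nu')$, with $u(\nu)=u$. Differentiate in a direction $\eta\in N$, written $\eta=\pi\eta+[\xi,\nu]$. Then $\pi\dot u=\pi[\xi,u]$, and the identity $A_{\nu'}(u(\nu'),u(\nu'))=0$ gives
$$0=\ip{\zeta}{\eta}+\ip{H}{\dot u}=\ip{\zeta}{\eta}-\ip{[\xi,H]}{u}.$$
Therefore
\begin{equation}\label{w}
w:=\sum_{\a>0}c_\a u_\a\in\zeta+T,\qquad\text{where }c_\a=\frac{\a(H)}{\a(\nu)}.
\end{equation}
In particular $H\ne0$. By $(*)$, applied to $\fa\cap H^\perp$, we have $\a(H)\neq0$ for every root. The table of multiplicities leaves two cases.

\medskip\noindent
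{\em Case 1: all $m_\a=1$, or $X$ is a real Grassmannian with $r\ge3$.} The roots of multiplicity one form a closed irreducible subsystem $\Psi$ of rank $r$. By \eqref{yH}, $y_\a=0$ for $\a\in\Psi$.

Consider the $\xi$ tangent to $F$ in the span of the $\xi_e$, for $e\in\fp_\a$ and $\a\in\Psi$. They form a space of dimension at least $|\Psi^+|-r$. They preserve $\fa+\sum_\Psi\fp_\a$ and its orthogonal complement. So differentiating $y_\a=0$ along $\xi$ gives
$$[\xi,H]=-\sum_{\a\in\Psi^+}\dot y_\a\qquad\text{for some }\dot y\in T_1.$$
The left side is injective in $\xi$. The right side lies in a space of dimension at most $r-2$, because it vanishes for $\dot y=y$. Thus $|\Psi^+|\le2r-2$. But the simple roots of $\Psi$ and the sums of adjacent simple roots already number $2r-1$.

\medskip\noindent
{\em Case 2: all other spaces.} If $r=2$, some $m_\a\ge2$. If $r\ge3$, there is a $W$-orbit $\Psi$ of roots of multiplicity at least two which is an irreducible root system of rank $r$.

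Define $h\in\pi(T)$ by $\ip{h}{z}=\ip{w}{z}$ for $z\in T_1$. If $h=0$, then $w\in\zeta+\R u$, so $\zeta\perp\fa$. This contradicts Lemma \ref{kernel} for $U=\R u+\R\zeta$. So by $(*)$, $\a(h)\ne0$ for every root.

Let $m_\a\ge2$, and choose $0\neq e_0\in\fp_\a$ orthogonal to $u$, hence to $w$. Put $\fc=\ker\a$ and $V=\R\a+\R e_0$. The circle $\exp(t\xi_{e_0})g$ lies in $F$ (see the proof of Lemma \ref{debt}), and all but finitely many of its points are generic. Moving along it amounts to keeping $T$ and $u$ fixed and replacing $\fa$ by $\fa(e)=\fc+\R e$, for $0\ne e\in V$. We claim that {\em $c_\a$ and $w$ are constant along this circle}.

As $\fc\cap N=0$, the projection $\fc\to T_1$ is an isomorphism. So there are linear functions of $e\in V$,
$$\nu(e)\in(e+\fc)\cap N,\qquad H'(e)\in\fc,$$
with $\ip{H'(e)}{z}=2A_{\nu(e)}(u,z)$ for $z\in T_1$. By \eqref{yH},
\begin{equation}\label{circle}
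H(e)=H'(e)+c_\a(e)\nu(e),\qquad c_\a(e)=-\frac{\ip{H'(e)}{\nu(e)}}{|\nu(e)|^2}.
\end{equation}
Since $w\perp\fa(e)$, we have $w(e)-w\in T\cap\fa(e)^\perp=\R u$. By \eqref{yH}, $y(e)$ is orthogonal to $u$ and $w(e)$, hence to $w$. Define $h'\in\fc$ by $\ip{h'}{z}=\ip{w}{z}$ for $z\in T_1$. Then
$$0=\ip{w}{y(e)}=\ip{h'}{H(e)}=\ip{h'}{H'(e)}+c_\a(e)\ip{h'}{\nu(e)}.$$
Here $\ip{h'}{\nu}\ne0$, for otherwise $h'=h$ and $\a(h)=0$. So $c_\a(e)$ is a quotient of two linear forms. It is bounded by \eqref{circle}, and so it is constant. In the centralizer of $\fc$, the component of $w(e)$ is $c_\a$ times that of $u$, which is nonzero. Hence $w(e)=w$, proving the claim.

Next let $\fd$ be a hyperplane in $\fc$, and choose $e\ne0$ with $H'(e)\in\fd$. Since $\fd\to T_1$ is injective, $|H'(e)|\le\kappa|\nu(e)|$, where $\kappa$ depends only on $\fd$, $T$, $u$ and $\II$. By \eqref{circle},
\begin{equation}\label{bound}
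|c_\a|\le\kappa.
\end{equation}
If $r=2$, then $\fd=0$ and we may take $\kappa=0$, contradicting $\a(H)\ne0$.

If $r\ge3$, let $\a,\b$ and $\g=s_\b\a$ be the roots, up to sign, of a subsystem of type $A_2$ in $\Psi$. Put $\fd=\ker\a\cap\ker\b$, and move along a circle for $\b$. This fixes $\fd$, so by \eqref{bound} the meromorphic functions $c_\a,c_\g$ are bounded on the circle, hence continuous. A half-turn interchanges them, so they agree at some point.

At that point the component of $w$ in $\fp_\a\oplus\fp_\g$ is a multiple of that of $u$. This subspace, $u$ and $w$ are all constant along the circle. So $c_\a=c_\g$ at the starting point as well. It follows that $c_\a$ is constant on $\Psi$, and $H$ is a multiple of $\nu$. This is impossible, as $0\ne H\perp\nu$.
\end{proof}

\subsection{Exceptional Directions}
\begin{proof}[Proof of Theorem \ref{rankthm}]
Suppose that $\II\ne0$ on an open set. By Proposition \ref{nonexc}, at each point of this set $T$ lies in one of the algebraic cones (E1)--(E3). A linear space of matrices of rank at most one has a common left or right factor. A linear space of quadratic forms of rank at most two has a common factor or involves only two variables. So, in suitable bases and after transposing if necessary, $T$ is one of the following.

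\medskip\noindent
{\em (a) In (E2), $T$ is spanned by $u=E_{12}+E_{21}$ and $E_{11}-E_{22}$.} Take a generic $\nu\in N$ with $\nu_{1j}=0$ for $j\ge2$. Then $\nu_{11}$ is a simple eigenvalue, so $\fz(\nu)$ is block diagonal and contains the traceless part of $E_{11}$. Thus $T\cap\fz(\nu)^\perp=\R u$, and $A_\nu(u,u)=0$ by Lemma \ref{linear}. These $\nu$, and those obtained by interchanging the indices $1$ and $2$, span $N$. Every direction in $T$ can serve as $u$, so $\II=0$.

\medskip\noindent
{\em (b) In (E3), $T=\C u$ with $u=E_{11}$.} Take $\nu=\ri B$, with $B$ generic among real symmetric matrices with $B_{11}=0$. Then $\fz(\nu)$ consists of imaginary matrices and contains $\ri I$, so again $A_\nu(u,u)=0$. The images of these $\nu$ under $\operatorname{diag}(1,e^{\ri\theta}I)\in K$ span $N$. As before, $\II=0$.

\medskip\noindent
{\em (c) In (E1), $T=x\otimes Y$; or in (E2), $T=x\cdot Y$ with $Y\perp x$.} Here $x$ is a unit vector and the dot is the symmetric product. On a smaller open set we may choose $x$ smoothly in a local $K$-frame. Let $x'(y)\perp x$ be its covariant derivative in the direction corresponding to $y\in Y$.

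In (E1), the component of $\II(y_1,y_2)$ with first factor in $x^\perp$ is $x'(y_1)\otimes y_2$. Symmetry of $\II$ forces $x'=0$. In (E2), the block of $\II(y_1,y_2)$ on $x^\perp$ is $x'(y_1)\cdot y_2$. Symmetry forces $x'(y)=cy$ for a scalar $c$, and minimality gives $c=0$.

Given a unit vector $y\in Y$, let $\nu=x_1\otimes y$ with $0\ne x_1\perp x$ in (E1), and let $\nu$ be the traceless part of $y\cdot y$ in (E2). Then $\nu\in N$ and $A_\nu=0$, and $(R_\nu)_T$ is a positive multiple of the projection onto $y$. Differentiating the cubic identity in \eqref{low} at $\nu$ gives $\tr(A_\eta(R_\nu)_T)=0$ for all $\eta\in N$. So $\II(y,y)=0$.

In every case $\II=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{debt}]
Let $Y=Ku\cap\fa^\perp$. It is nonempty by Kostant's theorem \cite{Kos} that $\pi(Ku)$ is the convex hull of the $W$-orbit $Ku\cap\fa$. For $v\in Y$ let $\fb(v)$ be the span of the roots with $v_\a\ne0$, and put $Y^\circ=\{v\in Y:\fb(v)=\fa\}$. Then $F_u$ is the preimage of $Y^\circ$.

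If $v\notin Y^\circ$ and $v_\a\ne0$, choose a root $\b\notin\fb(v)$ not orthogonal to $\a$, and $0\ne e\in\fp_\b$. The circle $\exp(t\xi_e)v$ stays in $Y$, and after a half-turn its $s_\b\a$-component is nonzero. So $\fb$ is strictly larger at generic points of the circle. Hence $Y^\circ\ne\emptyset$.

\medskip\noindent
{\em Proof of (i), for every component.} Suppose that $0\neq e\in\fp_\a$ is orthogonal to an open subset of $Y^\circ$. At a point $v$ of this subset, $e$ lies in the normal space $\fz(v)+\fa$. So $v$ commutes with a nonzero vector of $\fa+\R e$. Some $\exp(t\xi_e)$ moves that vector into $\fa$, and thereby moves $v$ into $Y\setminus Y^\circ$. Thus
$$\dim(Y\setminus Y^\circ)\ge\dim Ku-r-1.$$

Any $v\in Y$ with $\fb(v)=\fb$ lies in the Lie triple system $\fb+\sum_{\a\in\fb}\fp_\a$. There it is conjugate to one of the finitely many $u'\in Ku\cap\fb$, and its orbit meets $\fb^\perp$ transversally at $v$. So these $v$ form sets of dimension $\dim Ku-\ell-\dim\fb$, where $\ell$ counts with multiplicity the positive roots outside $\fb$ and not orthogonal to $u'$. Consequently $\ell\le\operatorname{codim}\fb+1$ for some $\fb\ne\fa$ and some $u'$.

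On the other hand, there are $\operatorname{codim}\fb$ roots not orthogonal to $u'$ that are independent modulo $\fb$. The orbit of each under the Weyl group of $\fb$ has average orthogonal to $u'$, so it takes both signs on $u'$. Hence $\ell\ge2\operatorname{codim}\fb$. We conclude that $\fb$ is a hyperplane $\lambda^\perp$. Moreover, exactly two positive roots are orthogonal to neither $u'$ nor $\lambda$, and both have multiplicity one. We show that this makes $u$ exceptional.

\smallskip
{\em Types $G_2,F_4,E_6,E_7,E_8$.} Rescale each root to length $\sqrt2$, and $u',\lambda$ to length one. Every quartic $W$-invariant is a multiple of $|v|^4$. Averaging $\sum\a(v)^4$ over the sphere and polarizing gives
$$\sum_{\a>0}\a(u')^2\a(\lambda)^2=\frac{4\,\#\{\a>0\}}{r(r+2)}=3,\,4,\,3,\,4,\,6$$
respectively. Each term is at most $1$, so these types do not occur.

{\em Type $A_r$.} The coordinates of $\lambda$ take two values, on index sets $P$ and $P'$, and $u'$ sums to zero on each. We count the pairs $(i,j)\in P\times P'$ with $u'_i\ne u'_j$. Say $u'\ne0$ on $P$. Each $j\in P'$ gives at least one pair, and at least two if $u'_j=0$. So either $|P'|=1$ and $u'$ is a multiple of a root, or $|P|=|P'|=2$ and $u'=(a,-a,a,-a)$. The first case is (E2). The second is (E1) under $A_3=D_3$.

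{\em Types $B_r,C_r,BC_r$, and $D_r$ with $r\ge4$.} Up to signs, order and scale, $\lambda=e_1+\dots+e_p$. If the first $p$ coordinates of $u'$ vanish, counting the roots $e_i\pm e_j$ with $i\le p<j$ shows that $u'$ is a multiple of some $e_j$. These roots have multiplicity one, so this is (E1) or (E3).

Otherwise we may assume $p\ge2$ and $u'_1>0>u'_2$. Each $j\ge3$ then contributes $e_1+e_j$ or $e_2+e_j$, and if $j>p$ also $e_1-e_j$ or $e_2-e_j$. Outside type $D$, the roots along $e_1$ and $e_2$ contribute too. So $r=2$ and $u'=(a,-a)$, which is the previous case under $B_2=C_2$. In type $D$ we get $r=p=4$ and, up to order, $u'=(a,-a,a,-a)$. This is (E1) by triality.

\medskip\noindent
{\em Proof of (ii).} Take $g\in F$ such that $v=gu$ has every $v_\a\ne0$. If $m_\a\ge2$, choose $0\neq e\in\fp_\a$ orthogonal to $v$. Then $v(t)=\exp(t\xi_e)v$ stays in $Y$, and keeps a nonzero component in the centralizer of $\ker\a$. A vector in $\fz(v(t))\cap\fa$ therefore lies in $\ker\a$. It is then fixed by the rotation, commutes with $v$, and is zero. So this circle lies in $F$, and $\Gamma$ induces $s_\a$.

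Unless the type is $B_2$ or $BC_2$, some $W$-orbit $\Psi$ of roots is an irreducible system of rank $r$; in type $G_2$ take the long roots. We claim that $\Gamma$ induces a rotation of order three in the plane of each $A_2\subset\Psi$, fixing the orthogonal complement $\fd$. An invariant subspace then contains or is orthogonal to each of these planes, and (ii) follows.

Only multiplicity one remains to be considered. The $A_2$ then determines a copy of the traceless real symmetric $3\times3$ matrices in $\fp$. A connected subgroup of $K$ fixes $\fd$ and acts on this copy as $SO(3)$. The component $q$ of $v$ has zero diagonal and nonzero off-diagonal entries, so $q(x,x)=0$ is a smooth conic in $\R P^2$ through the three axes.

For $x$ on the conic, $q|_{x^\perp}$ is traceless and nonzero. So $x$ belongs to a unique orthogonal triple on the conic. Sliding $x$ from the first axis to the second permutes the axes cyclically, since the three points never meet. Along the resulting path in $K$, $v$ stays in $Y$. The three entries stay nonzero because $\det q\ne0$. So a vector of $\fa$ commuting with $v(t)$ lies in $\fd$, and is zero as before. This proves the claim.

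In types $B_2$ and $BC_2$ the roots with $m_\a\ge2$ generate $W$, unless $\fp$ is the space of real $2\times m$ matrices, $m\ge3$. There $u$ has rank two, and we choose $F$ explicitly, with $\fa$ the diagonal matrices.

If $m\ge4$, take $gu$ with its first two columns zero. The subgroup $SO(2)\times SO(2)$ preserves this property and induces $s_{e_1-e_2}$. The short roots have multiplicity at least two, so $\Gamma$ induces $W$.

If $m=3$, the singular values of $u$ are distinct, since (E3) is excluded. Take $gu=\left(\begin{smallmatrix}0&a&0\\a&0&b\end{smallmatrix}\right)$ with $ab\ne0$. Its centralizer is spanned by $E_{12}$ and $aE_{21}+bE_{23}$. For $e=E_{13}$ and for $e=E_{12}-E_{21}$, we have $gu\perp e$ and $\fz(gu)\cap(\fa+\R e)=0$. So both circles $\exp(t\xi_e)g$ lie in $F$, and the two resulting reflections generate $W$.
\end{proof}

\section{Classification of Austere Surfaces}\label{surfsect}
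By Corollary \ref{rankone}, a surface in a space of rank one is austere exactly when it is minimal and
\begin{equation}\label{surf}
\tr\bigl(A_\nu(R_\nu)_T\bigr)=0\qquad(\nu\in N).
\end{equation}

\begin{prop}\label{lines} A minimal surface in $\HP^m$ or $\OP^2$ satisfies \eqref{surf} at a point if and only if $\II=0$ or $T$ has sectional curvature $4$.
\end{prop}
\begin{proof} For a unit vector $x$, let $L_x=\R x\oplus\operatorname{im}\Pi_x$, with orthogonal projection $p_x$. This is the tangent space of a projective line, and has dimension $4$ or $8$. Two such spaces coincide or meet only in $0$. For $x\in T$ and $\nu\in N$,
$$\ip{R_\nu x}{x}=\ip{R_x\nu}{\nu}=|\nu|^2+3|p_x\nu|^2.$$
If $T$ has curvature $4$, then $L_x$ is the same for all $x\in T$. So $(R_\nu)_T$ is scalar and \eqref{surf} holds.

Conversely, suppose that \eqref{surf} holds and $\II\ne0$. Choose an orthonormal basis $x,y$ of $T$ with $|\II(x,x)|$ maximal, so that $\II(x,x)\perp\II(x,y)$. On $N_0=N\cap\II(x,y)^\perp$, \eqref{surf} reads
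$$\ip{\II(x,x)}{\nu}\bigl(|p_x\nu|^2-|p_y\nu|^2\bigr)=0.$$
The first factor is not identically zero on $N_0$, so the second is. But $N_0$ has codimension at most three in $\fp$, so it contains a nonzero $\nu\in L_x$. Then $\nu\in L_y$, and $L_x=L_y$.
\end{proof}

\begin{thm}\label{surfthm} A connected surface $M\subset X$ is austere if and only if either
\begin{enumerate}
\item $M$ is totally geodesic; or
\item $X$ has rank one, $M$ is minimal, and every tangent plane of $M$ attains the maximal sectional curvature of $X$.
\end{enumerate}
In rank one, these are exactly the surfaces whose normal bundles are special Lagrangian for the Stenzel metric.
\end{thm}
\begin{proof} For $r\ge2$ this is Theorem \ref{rankthm}. In a sphere, \eqref{surf} follows from minimality. In $\CP^m$, (2) describes the holomorphic curves, and the result is that of \cite{II}. In $\HP^m$ and $\OP^2$ apply Proposition \ref{lines}: a minimal surface is real-analytic, so $\II$ either vanishes identically or is nonzero on a dense set. The last assertion follows from Corollary \ref{rankone}.
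\end{proof}

\end{document}
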